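# Yang-Lee Zeros of 2D Nearest-Neighbor Ising Antiferromagnets: A Connected Root Set in Place of Two Circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the Yang-Lee zeros of the Ising antiferromagnet on the square and triangular lattices in the thermodynamic limit. On numerical evidence, Abdelshafy and Sedik proposed that at low temperature the square-lattice root curves are two concentric circles through the critical fugacities. We prove that, on either lattice and at every temperature, no finite union of circles centered at the origin carries the limiting density of zeros. On the square lattice at $T\le T_c$, more than one ninth of the zeros lie beyond the saturation field. We also show that the zeros of periodic clusters accumulate on a connected set through the negative-fugacity edge singularity. On the square lattice this set reaches the real field axis if and only if $T\le T_c$. At low temperature the zeros occupy two (square) or three (triangular) strips of width $O(T)$ in the field plane, with equal weights. They pinch the real axis in every strip, including the low-field strip of the triangular lattice that was left unresolved numerically.

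## I. Introduction

Yang and Lee explained how a phase transition can emerge from partition functions that are positive at every real field: their complex zeros may approach the real axis as the system grows. For Ising ferromagnets they also showed that all zeros lie on the unit circle of the fugacity plane [1].

Much less is known for antiferromagnets. The zeros are real and negative on special graphs, and on suitable finite lattices above a size-dependent temperature [2]. Kam recently proved that this temperature diverges with the width of square-lattice strips, and located the zeros of a fixed finite lattice as $T\to0$ [3]. For hard-core gases, which describe the low-temperature limit near the saturation field, contour methods confine the zeros to an annulus [4], and computations show noncircular patterns [5].

The picture for the infinite two-dimensional antiferromagnet is numerical [6,7]. Abdelshafy and Sedik [7] applied a numerical linked cluster expansion (NLCE) to open clusters of up to 256 sites. They suggested that for $T\ll T_c$ the square-lattice root curves are the vertical lines $\operatorname{Re}h=\pm h_c(T)$, that is, two circles in the fugacity plane. They proposed the same for the high-field branch of the triangular lattice, and asked which zeros of its low-field branch survive in the thermodynamic limit.

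Finite-size corrections give analytic access to these questions. Penrose and Lebowitz showed that a zero-free region connected to zero fugacity forces a gap in the transfer matrix [8]; see also the discussion in [9]. Kam's argument likewise compares transfer-matrix gaps at two fields by potential theory [3]. We develop a version of this idea for $L\times L$ tori that tolerates $o(L)$ zeros, and combine it with the fact that zero counts are integers.

In this work we disprove the two-circle picture at every temperature (Theorem 1) and establish the existence of a connected root set (Theorem 2). On the square lattice we determine exactly when this set meets the real axis (Theorem 3). We also prove that the vertical lines are correct to order $T$, and that the triangular low-field branch holds exactly one third of the zeros and reaches the real axis (Theorems 3 and 4).

Section II fixes definitions. Section III relates zeros to the free energy, and Sec. IV supplies two cluster expansions. The theorems are stated and proved in Sec. V and discussed in Sec. VI.

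## II. Model and Yang-Lee Zeros

Both lattices have sites $\mathbb Z^2$ and bonds along $(1,0)$ and $(0,1)$. The triangular lattice also has bonds along $(1,1)$. The coordination number is $q=4$ or $6$, and there are $k=q/2$ sublattices, labeled by $x_1+x_2 \bmod k$. The Hamiltonian is
$$\mathcal H=J\sum_{\langle ij\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i,\qquad J>0.$$
We fix $0<T<\infty$ and set $k_B=1$, $K=J/T$, $H=h/T$ and $z=e^{2H}$. Fields are identified modulo $i\pi T$. Up to a nonzero factor, the partition function of a cluster $G$ with $N$ sites is
$$Z_G(z)=\sum_{A\subset G}z^{|A|}e^{2K\,\mathrm{cut}(A)},$$
where $A$ is the set of up spins and $\mathrm{cut}(A)$ counts the bonds between opposite spins. This polynomial has degree $N$, satisfies $Z_G(0)=1$, and has a zero set invariant under $z\mapsto1/z$.

A *cluster* is either an open $m\times n$ rectangle or parallelogram, as in [7], or an $L\times L$ torus with $L\ge3$. For tori we write $Z_L$, and $n_L(U)$ is the number of zeros of $Z_L$ in $U$, with multiplicity. A torus is *commensurate* if $k$ divides $L$. We use two notions of thermodynamic limit.

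- A *limiting density* $\mu$ is a weak limit of the normalized zero-counting measures along any sequence of clusters whose sides tend to infinity. We do not assume that it is unique.
- The *accumulation set* $\mathcal S$ consists of the points all of whose neighborhoods contain zeros of $Z_L$ for infinitely many $L$.

We need two consequences of the zero-field solutions. Let $f_0=\lim L^{-2}\ln Z_L(1)$ and $\kappa_L=Z_L(1)e^{-L^2f_0}$.

**(E1)** On the square lattice with $L$ even, flipping one sublattice gives the ferromagnet. Hence $\kappa_L\to2$ for $T<T_c=2J/\ln(1+\sqrt2)$, and $\kappa_L\to2^{-1/2}+2^{1/4}$ at $T_c$ [10].

**(E2)** On the triangular lattice, $\limsup\kappa_L\le2$. Indeed, the four-Pfaffian formula [11] reads
$$Z_L(1)=\tfrac12(2e^{3K})^N\sum_{j=1}^4\pm\prod_{\theta\in\Theta_j}D(\theta)^{1/2},$$
$$D(\theta)=(1+s^2)^{3/2}-s^3+s\,[\cos\theta_1+\cos\theta_2+\cos(\theta_1+\theta_2)].$$
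Here $s=\sinh2K$, and the $\Theta_j$ are the four periodic or antiperiodic momentum grids. The bracket is at least $-3/2$, and $(1+s^2)^3-(s^3+3s/2)^2=1+3s^2/4$. So $D>0$, and the Riemann sums of the analytic function $\ln D$ converge exponentially fast. The four terms therefore have asymptotically equal moduli, each $\frac12e^{Nf_0}(1+o(1))$.

## III. Free Energy Approach

Let $\mathcal L$ be an infinite set of sizes. We say that the tori have *degeneracy* $\kappa>0$ at a point, along $\mathcal L$, if
$$Z_L(z)=\kappa\,e^{L^2f(z)}\,[1+O(e^{-cL})],\qquad L\in\mathcal L, \tag{1}$$
uniformly near that point, for some holomorphic $f$ and some $c>0$. Taking moduli shows that $\kappa$ is uniquely determined. The first lemma says that changing the degeneracy requires at least of order $L$ zeros.

**Lemma 1.** *Let $U\subset\mathbb C$ be open and connected. Suppose that $n_L(U')=o(L)$ along $\mathcal L$ for every compact $U'\subset U$. If (1) holds at one point of $U$, it holds at every point of $U$ with the same $\kappa$.*

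*Proof.* By connectedness, it suffices to pass from the center of a closed disc in $U$ to its interior. Rescale this disc to the unit disc, with (1) valid for $|z|\le2\delta$.

Near the center, $N^{-1}\sum_j(z-z_j)^{-1}\to f'$, where the $z_j$ are the zeros of $Z_L$. The zeros in a slightly larger disc contribute $o(1)$ there. The sums over the remaining zeros form a normal family on that disc. By Vitali's theorem, $f$ extends holomorphically past the unit circle. Thus $F=Z_Le^{-Nf}/\kappa$ satisfies $|F|\le e^{O(N)}$ on the closed unit disc.

Write $F=Be^{\varphi}$, where $B$ is the Blaschke product of the $n=o(L)$ zeros in the disc. The maximum principle gives $\operatorname{Re}\varphi\le O(N)$, while $\operatorname{Re}\varphi(0)\ge\ln|F(0)|\ge-1$. The Borel-Carathéodory inequality then gives $\varphi'=O(N)$ on compact subsets. Therefore
$$\Phi=BF'/F=B'+B\varphi'$$
is holomorphic and $O(N)$ on compact subsets. By (1), it is $O(e^{-cL})$ for $|z|\le\delta$. By the three-circles theorem, $\Phi$ is exponentially small in $L$ on every compact subset.

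Cartan's lemma [12] gives $|B|\ge(\eta/4e)^n=e^{-o(L)}$ outside discs whose radii sum to at most $\eta$. Fix $\varrho\in(\delta,1)$, and take $\eta$ small in terms of $\varrho$ and $\delta$. Then these discs miss some circle about $0$ of radius between $\varrho$ and $(1+\varrho)/2$. They also miss some radial segment joining this circle to $|z|=\delta$.

On the segment and the circle, $F'/F=\Phi/B$ is exponentially small. Integration shows that $F-1$ is exponentially small on the circle, and the maximum principle extends this to $|z|\le\varrho$. ∎

Next we exclude zeros near certain real fields. Consider a box of side $2\ell+1$, whose outer layer $\Sigma$ has $8\ell$ sites. Let $\epsilon_\ell$ be the largest change in the probability that the central spin is up caused by changing the spins on $\Sigma$, with any set of other spins frozen. Call a real field *strongly mixing* if $\ell\epsilon_\ell\to0$. This holds in two cases.

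**(M1)** It holds for $|h|>qJ$. Whatever its neighbors are, a spin then opposes the field with probability bounded by a constant below $1/2$. Disagreement percolation bounds $\epsilon_\ell$ by a connection probability in subcritical site percolation, which decays exponentially [13].

**(M2)** It holds on the square lattice for $T>T_c$ and all real $h$. Flipping a sublattice gives a ferromagnet in a site-dependent field. Ding, Song and Sun proved that its boundary influence decays exponentially above $T_c$, uniformly over fields with values in $[-\infty,\infty]$ [14].

The next lemma is a torus version of a result of Dobrushin and Shlosman [15].

**Lemma 2.** *If $H_0$ is strongly mixing, then $e^{2H_0}\notin\mathcal S$.*

*Proof.* For a partial spin assignment $\omega$, let $P_H(\cdot|\omega)$ denote conditional probabilities, defined for complex $H$ as ratios of partition functions. At $H_0$, all single-spin conditional probabilities exceed some $b>0$. Fix $\ell$ with $16\ell\epsilon_\ell/b\le1/2$, and take $L>2\ell+2$. Let $\Delta(H)$ be the maximum of
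$$|P_H(\sigma_v=+|\omega)-P_{H_0}(\sigma_v=+|\omega)|$$
over $\omega$ and unassigned $v$. Call $H$ *good* if no conditioned partition function vanishes and $\Delta(H)\le b/(16\ell)$.

Let $H$ be good, and let $\xi$ range over the assignments of the free spins in the layer $\Sigma$ around $v$. The chain rule gives
$$\sum_\xi|P_H(\xi|\omega)-P_{H_0}(\xi|\omega)|\le(1+\Delta/b)^{8\ell}-1\le16\ell\Delta/b\le1 .$$
The function $P_H(\sigma_v=+|\omega,\xi)$ involves only the box. Near $H_0$ it therefore changes by at most $C_\ell|H-H_0|$, uniformly in $L$. At $H_0$ it varies with $\xi$ by at most $\epsilon_\ell$. Averaging over $\xi$ yields
$$\Delta\le2C_\ell|H-H_0|+(16\ell\Delta/b)\epsilon_\ell,$$
so $\Delta\le4C_\ell|H-H_0|$.

In a small disc about $H_0$, independent of $L$, this improves the bound defining goodness. So the good set is open in that disc. It is also closed, because $|P_H(\sigma_v=\pm|\omega)|\le2$ bounds the modulus of each conditioned partition function below by $2^{-N}$ times that of a single Boltzmann weight. Hence the whole disc is good. ∎

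## IV. Cluster Expansions

### A. High fields

Put $\lambda=ze^{2qK}$ and $w=e^{-4K}$. For finitely supported activities $x$, define
$$\Xi(x)=\sum_A w^{e(A)}\prod_{v\in A}x_v,$$
where $e(A)$ counts the bonds inside $A$. Then $Z_G=\Xi(\lambda t)$, with $t_v=e^{-2K(q-\deg v)}\in(0,1]$ on $G$ and $t_v=0$ elsewhere.

This is a repulsive lattice gas, for which we use the following facts [16]. The Taylor coefficients of $-\ln\Xi(-x)$ are nonnegative. Each depends only on the monomial and the graph induced on its support, and vanishes unless that graph is connected. Summing over translation classes of monomials gives the linked cluster series
$$p(\lambda)=-\sum_{n\ge1}b_n(-\lambda)^n,\qquad b_1=1,\quad b_n\ge1/n .$$
Its radius of convergence satisfies
$$(q-1)^{q-1}/q^q\le R\le1. \tag{2}$$
In particular, $\Xi(-st)>0$ for $0\le s<R$ and every finitely supported $t:\mathbb Z^2\to[0,1]$, since the series for its logarithm converges. We define the *edge* parameters $r$ and $h_e$ by
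$$r=Re^{-2qK}=e^{-2h_e/T}.$$

We also use the deletion recursion of [16]. Let $u_1,\dots,u_q$ be the neighbors of $v$. Obtain $x^0$ from $x$ by setting $x_v=0$, and obtain $x^i$ from $x^{i-1}$ by multiplying the activity at $u_i$ by $w$. Put $Q_v(x)=\Xi(x)/\Xi(x^0)-1$. Since $\Xi(x)=\Xi(x^0)+x_v\Xi(x^q)$, telescoping gives
$$Q_v(x)=x_v\prod_{i=1}^q\psi\big(Q_{u_i}(x^{i-1})\big),\qquad \psi(Q)=w+\frac{1-w}{1+Q}. \tag{3}$$

The following argument uses invariant half-planes, as in the parabola theorem for continued fractions. Related invariant-region arguments are used for independence polynomials [17].

**Lemma 3.** *No cluster has a zero in the open set*
$$\mathcal R=\{-\varrho e^{i\theta}:\ \varrho\ge0,\ |\theta|\le\pi,\ \varrho\cos^q(\theta/q)<r\}.$$

*Proof.* Write $\lambda=-|\lambda|e^{i\theta}\neq0$, and choose $s<R$ with $|\lambda|\cos^q(\theta/q)\le s$. Concavity of $\ln\cos$ gives the following fact:

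(∗) If $q$ angles in $(-\pi/2,\pi/2)$ sum to $\pm\theta$ modulo $2\pi$, the product of their cosines is at most $s/|\lambda|$.

For finitely supported $\tilde t:\mathbb Z^2\to[0,1]$, put $a_{\tilde v}(\tilde t)=-Q_{\tilde v}(-s\tilde t)$. Positivity of $\Xi$ gives $0\le a_{\tilde v}(\tilde t)<1$. Let $\pi$ be the covering map onto the torus, or the identity for open clusters. For every $t$ with values in $[0,1]$, we prove two claims by induction on the size $n$ of its support.

1. $\Xi(\lambda t)\ne0$.
2. Suppose $v=\pi(\tilde v)$ has a neighbor outside the support of $t$, and $\tilde t\ge t\circ\pi$ within distance $n$ of $\tilde v$. Then $\operatorname{Re}Q_v(\lambda t)\ge-a_{\tilde v}(\tilde t)$.

The case $n=0$ is trivial, as is claim 2 when $t_v=0$. So take $v$ in the support, and any $\tilde v,\tilde t$ with the stated domination. The operations $t\mapsto t^i$ and $\tilde t\mapsto\tilde t^i$ preserve domination. Moreover, each $u_i$ has its neighbor $v$ outside the support of $t^{i-1}$. By induction, $Q_i=Q_{u_i}(\lambda t^{i-1})$ satisfies $\operatorname{Re}Q_i\ge-a_i$, where $a_i=a_{\tilde u_i}(\tilde t^{i-1})$.

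The map $\psi$ sends this half-plane into the disc with diameter $[w,\psi(-a_i)]$. Hence $\alpha_i=\arg\psi(Q_i)$ lies in $(-\pi/2,\pi/2)$, and $|\psi(Q_i)|\le\psi(-a_i)\cos\alpha_i$. Applying (3) both to $Q_v$ and to $a=a_{\tilde v}(\tilde t)$ gives
$$|Q_v|\le a\,\frac{|\lambda|}{s}\prod_{i=1}^q\cos\alpha_i,\qquad \alpha_0:=\arg(-Q_v)\equiv\theta+\sum_{i=1}^q\alpha_i .$$
If $\alpha_0=0$, then (∗) gives $|Q_v|\le a<1$. Thus $Q_v\ne-1$, which proves claim 1.

In claim 2, some $Q_j$ vanishes, so $\alpha_j=0$. There is nothing to prove unless $|\alpha_0|<\pi/2$. In that case, apply (∗) with $-\alpha_0$ in place of $\alpha_j$ to obtain $-\operatorname{Re}Q_v=|Q_v|\cos\alpha_0\le a$. ∎

By inversion symmetry, all zeros lie in $r\le|z|\le1/r$, so limiting densities exist.

A connected set of fewer than $L$ sites cannot wrap around the torus. Therefore $\ln Z_L-L^2p(\lambda)$ vanishes to order $L$ at $z=0$. It is $O(L^2)$ for $|z|\le r/2$, and so $O(L^22^{-L})$ for $|z|\le r/4$ by Schwarz's lemma. Thus **the degeneracy at $z=0$ is 1, along all sizes**.

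### B. Ordered phases

For a constant $C_0$, let $\Pi$ be the annulus in the $z$ plane given by
$$|\operatorname{Re}H|<4K-C_0\ \ \text{(square)},\qquad -6K+C_0<\operatorname{Re}H<-C_0\ \ \text{(triangular)}.$$

**Lemma 4.** *There is an absolute constant $C_0$ such that the following hold for $K\ge C_0$.*

*(a) Commensurate tori have degeneracy $k$ throughout $\Pi$. For large $L$ they have no zeros in $\Pi$, and exactly $N/k$ zeros in the disc that $\Pi$ surrounds.*

*(b) Every limiting density gives mass $0$ to $\Pi$ and mass $1/k$ to that disc.*

*Proof.* We use the contour representation and cluster expansion of Pirogov-Sinai theory [18], as was done for hard-core gases in [4]. The point to check is that the bounds are uniform in $K$.

*Peierls bound.* A *cell* is a bond of the square lattice or an elementary triangle of the triangular lattice. A torus has $2N$ cells. Each site lies in $q$ cells, and each bond in $k-1$. Hence
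$$Z_L=\lambda^{N/k}\sum_A\prod_{\text{cells }c}\phi_{|A\cap c|},\qquad \phi_j=\lambda^{(j-1)/q}\,w^{\binom j2/(k-1)},$$
with powers of $\lambda$ defined through $H$. We have $\phi_1=1$. The other weights are
$$\phi_0=e^{-(H+4K)/2},\quad\phi_2=e^{(H-4K)/2}\qquad\text{(square)},$$
$$\phi_0=e^{-(H+6K)/3},\quad\phi_2=e^{H/3},\quad\phi_3=e^{2H/3-2K}\qquad\text{(triangular)}.$$
On $\Pi$ they all have modulus at most $\varepsilon=e^{-C_0/3}$.

Call a cell *bad* if $|A\cap c|\ne1$. The configurations without bad cells are the $k$ sublattices, which we call ground states. Call a site *incorrect* if its $3\times3$ box contains a bad cell; otherwise that box agrees with a ground state. The *contours* $\gamma$ are the $\ell^\infty$-connected components of the union of the boxes of incorrect sites, together with their spins.

A contour contains at least $|\gamma|/25$ bad cells. The product $\rho(\gamma)$ of their weights therefore obeys $|\rho(\gamma)|\le\varepsilon^{|\gamma|/25}$. The number of contours of size $j$ through a given site is at most $C_1^j$, with $C_1$ absolute.

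*Stability of all phases.* In a region $V$ with ground state $a$ on its boundary, the contour partition function $\Xi^a(V)$ is that of a polymer gas with weights
$$W(\gamma)=\rho(\gamma)\prod_b\frac{\Xi^b(\mathrm{int}_b\gamma)}{\Xi^a(\mathrm{int}_b\gamma)},$$
where $\mathrm{int}_b\gamma$ is the part of the interior labeled by $b$. Fix a large absolute constant $\tau$. We show that $|W(\gamma)|\le e^{-\tau|\gamma|}$ by induction on the diameter $d$.

Assume the bound for diameters below $d$. The gas restricted to these contours then has a convergent cluster expansion. Translation by $(1,0)$ permutes the ground states cyclically, so the pressure $g_d$ of this gas does not depend on $a$. For $\tau$ large, its partition function satisfies
$$\big|\ln\Xi^a(V)-|V|g_d\big|\le|\partial V|, \tag{4}$$
where $\partial V$ is the inner boundary. The error term includes the imbalance between sublattices, which is at most one site per horizontal run of $V$.

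The interior of a contour of diameter $d$ contains only smaller contours. So (4) gives $|W(\gamma)|\le(\varepsilon^{1/25}e^{16})^{|\gamma|}$, which closes the induction if $C_0$ is large.

The resulting pressure $g=\lim g_d$ is holomorphic, with $|g|\le1$. It is single-valued on $\Pi$, since each $\rho(\gamma)$ is a ratio of two Boltzmann weights and hence a Laurent monomial in $z$.

*Commensurate tori.* Configurations in which all contours have diameter below $L/4$ contribute $ke^{Ng}[1+O(e^{-cL})]$ to $Z_L\lambda^{-N/k}$, by the cluster expansion. For any other configuration, fix the union $Y$ of its longer contours and sum over the short ones using (4). The result has modulus at most $e^{N\operatorname{Re}g+1}(\varepsilon^{1/25}e^9)^{|Y|}$. The sum of the last factor over nonempty $Y$ is at most
$$\exp\Big[N\sum_{j\ge L/4}(C_1\varepsilon^{1/25}e^9)^j\Big]-1=O(e^{-cL}).$$
Thus $Z_L=k\lambda^{N/k}e^{Ng}[1+O(e^{-cL})]$ uniformly on $\Pi$. The argument principle completes (a).

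*Arbitrary clusters.* Take an open $m\times n$ cluster, or a fundamental domain of any torus, and declare the sites on its rim incorrect. The cell representation holds up to a factor $e^{O(m+n)}$ that depends only on the rim spins. The contour $Y$ containing the rim has at least $(|Y|-O(m+n))/25$ bad cells. Summing over $Y$ as above gives
$$|Z_G|\le e^{Nu_0+O(m+n)}\ \text{ on }\Pi,\qquad u_0=k^{-1}\ln|\lambda|+\operatorname{Re}g .$$

Let $u(z)=\int\ln|1-z/\zeta|\,d\mu(\zeta)$. Along the sequence defining $\mu$, the functions $N^{-1}\ln|Z_G|$ converge to $u$ in $L^1_{\rm loc}$, and their upper limit is everywhere at most $u$. The first fact gives $u\le u_0$ on $\Pi$. The second gives $u\ge u_0$ at the positive points of $\Pi$, where the free energy is independent of boundary conditions. Since $u-u_0$ is subharmonic, $u=u_0$ throughout $\Pi$. Hence $\mu(\Pi)=0$, and Jensen's formula gives the enclosed mass $1/k$. ∎

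## V. Results

### A. Shape of the root set

We first test the two-circle picture against the limiting density.

**Theorem 1.** *Let $\mu$ be any limiting density, on either lattice and at any temperature $0<T<\infty$.*

*(a) The disc $|z|\le r$ has mass zero and meets the support of $\mu$ exactly at $-r$. Consequently, no finite union of circles centered at the origin carries $\mu$.*

*(b) With $c_4=27/229$ and $c_6=3125/43531$,*
$$\mu\{|\operatorname{Re}h|>qJ\}\ge c_q\,(1-e^{-4qK}).$$

*Proof.* Each Taylor coefficient of $N^{-1}\ln Z_G$ converges to that of $p$. Therefore
$$\int\ln(1-z/\zeta)\,d\mu(\zeta)=p(\lambda),\qquad|z|<r. \tag{5}$$

(a) The open set $\mathcal R$ contains the whole disc $|z|\le r$ except $-r$. If $-r$ were also outside the support, (5) would be holomorphic in a larger disc. This contradicts the definition of $R$.

To exclude an atom at $-r$, let $0<s<R$. Let $\Lambda\subset\mathbb Z^2$ be finite, and let $v\in\Lambda$ have a neighbor $u\notin\Lambda$. Apply (3) at $u$ to the activities $-s1_{\Lambda\cup\{u\}}$, taking $v$ as the first neighbor. In the notation of Lemma 3, all factors $\psi(-a_i)$ are at least $1$, so
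$$1>s\,\psi(-a_v(1_\Lambda))\ge\frac{s(1-w)}{1-a_v(1_\Lambda)} .$$
Removing such sites $v$ one at a time gives $\Xi(-s1_\Lambda)\ge[s(1-w)]^{|\Lambda|}$. Hence $p(-s)\ge\ln[s(1-w)]$, which stays bounded below as $s\uparrow R$. An atom at $-r$ would instead send (5) to $-\infty$, because the real part of its integrand is at most $\ln2$.

So every annulus $r<|z|<r+\delta$ has positive mass. This is impossible for a measure on finitely many circles centered at the origin.

(b) Put $E=e^{2qK}$, and let $M$ be the mass in question. The linear term of (5) gives $\int\zeta^{-1}d\mu=-E$. Inversion symmetry and $r=R/E$ then give
$$2E\le\int(|\zeta|+|\zeta|^{-1})\,d\mu\le(1-M)(E+E^{-1})+M(E/R+E^{-1}).$$
Thus $M(1/R-1)\ge1-E^{-2}$, and (2) completes the proof. ∎

On the square lattice at $T\le T_c$, we have $e^{-16K}\le(\sqrt2-1)^8<10^{-3}$, so the bound in (b) exceeds $1/9$. By (M1), the critical field is at most $4J$. A fixed fraction of the zeros therefore stays off the critical lines, however low the temperature.

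The proof uses only Lemma 3, inversion symmetry and (5). The signed NLCE densities of [7] are carried by zeros of open clusters, and they reproduce each coefficient of $p$ at a finite order. So Theorem 1 also applies to any probability measure obtained as their limit.

We now describe where the zeros do accumulate. Let $\Omega$ be the component containing $0$ of the complement of $\mathcal S$ in the Riemann sphere. Its boundary $\Gamma$ is a subset of $\mathcal S$.

**Theorem 2.** *On either lattice and at every temperature $0<T<\infty$:*

*(a) The degeneracy is 1 throughout $\Omega\cap\mathbb C$, along all sizes.*

*(b) The domain $\Omega$ is simply connected. Its boundary $\Gamma$ is compact and connected, contains $-r$, and is not a single point.*

*(c) Every neighborhood $U$ of every point of $\Gamma$ satisfies $\limsup_L n_L(U)/L>0$.*

*Proof.* Compact subsets of $\Omega$ are free of zeros for large $L$, and the degeneracy at $0$ is 1. Lemma 1 gives (a). If (c) failed for a disc $U$, Lemma 1 would extend (1) to all of $U$, so $U$ could not meet $\mathcal S$. This proves (c).

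For (b), note that $f'=\lim L^{-2}Z_L'/Z_L$ is single-valued on $\Omega\cap\mathbb C$. By (a), $Z_L'/Z_L-L^2f'\to0$ uniformly on any polygonal Jordan curve there. The number of zeros inside such a curve is therefore
$$L^2M+o(1),\qquad M=\frac1{2\pi i}\oint f'\,dz\in[0,1].$$
This number is an integer for every $L$. Taking second differences in $L$ shows that $2M$ is an integer, and odd $L$ exclude $M=1/2$. So $M$ is $0$ or $1$, and for large $L$ all zeros lie on the same side of the curve. In other words, no such curve separates $\mathcal S$.

If the complement of $\Omega$ were disconnected, some such curve would separate it. That curve would have points of $\Gamma\subset\mathcal S$ on both sides, which we have just excluded. Hence $\Omega$ is simply connected, and its boundary is connected.

Finally, $-r$ lies in $\mathcal S$ by Theorem 1, and in the closure of $\mathcal R\subset\Omega$. So $-r\in\Gamma$. If $\Gamma$ were a single point, $\Omega$ would be the punctured sphere, whereas $\mathcal S$ is infinite by Theorem 1. ∎

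### B. Square lattice

Let $h_c(T)$ be the supremum of the fields with more than one Gibbs state, with $h_c=0$ if there are none. From now on, put $C=C_0+2$.

**Theorem 3.** *On the square lattice:*

*(a) The set $\mathcal S$ meets the positive $z$ axis if and only if $T\le T_c$. In that case, each neighborhood $U$ of $[0,1]$ contains at least $c_UL$ zeros for all large even $L$, where $c_U>0$.*

*(b) For $T\le T_c$, let $z_*=e^{-2h_*/T}$ be the smallest positive point of $\mathcal S$. Then $\Gamma$ joins $-r$ to $z_*$, the field $h_*$ is not strongly mixing, and*
$$h_c\le h_*\le4J,\qquad h_e-h_*\ge T\ln2 .$$
*In particular, zeros accumulate on every vertical line $\operatorname{Re}h=\pm x$ with $h_*\le x\le h_e$.*

*(c) For $T\le J/C$ and large even $L$, each of the two strips $|\operatorname{Re}h\pm4J|\le CT$ contains exactly half of the zeros of $Z_L$. Every limiting density gives each strip mass $1/2$. Moreover, $h_*\ge4J-CT$.*

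*Proof.* (a) For $T>T_c$, apply (M2) and Lemma 2. For $T\le T_c$, suppose that a connected neighborhood of $[0,1]$ contains $o(L)$ zeros along some sequence of even sizes. Lemma 1 then carries degeneracy 1 from $z=0$ to $z=1$, so $\kappa_L\to1$ along that sequence. This contradicts (E1). The linear bound follows, and compactness gives a point of $\mathcal S$ in $(0,1]$.

(b) The interval $[0,z_*)$ lies in $\Omega$, so $z_*\in\Gamma$. Being connected, $\Gamma$ meets every circle about the origin with radius between $r$ and $z_*$. Lemma 3 with $\theta=\pi$ gives $z_*\ge4r$, that is, $h_e-h_*\ge T\ln2$. Lemma 2 shows that $h_*$ is not strongly mixing, so $h_*\le4J$ by (M1).

To prove $h_c\le h_*$, we show that the Gibbs state is unique for $0<z<z_*$. Let $\mathsf T_L$ be the symmetric transfer matrix of circumference $L$. Let $\Lambda_0(L)$ be its Perron eigenvalue and $\Lambda_1(L)$ the next eigenvalue in modulus. For even $L$,
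$$\operatorname{Tr}\mathsf T_L^{L'}=\operatorname{Tr}\mathsf T_{L'}^{L}\ge\Lambda_0(L')^L .$$
Taking $L'$-th roots and letting $L'\to\infty$ gives $\Lambda_0(L)\ge e^{Lf}$, where $f=\lim L^{-2}\ln Z_L(z)$. Theorem 2(a) now yields
$$\Lambda_0^L+|\Lambda_1|^L\le Z_L\le\Lambda_0^L\,[1+O(e^{-cL})].$$
Thus $|\Lambda_1|/\Lambda_0\le e^{-c/2}$ for large even $L$. A subsequential limit of the infinite-cylinder states is therefore a translation-invariant Gibbs state whose spin covariance decays along an axis.

Georgii and Higuchi proved that every Gibbs state of this model is a mixture of the two extremal states obtained from Néel boundary conditions [19]. A unit translation exchanges these two states. If they differ, they have different means at the origin, and our state is their equal mixture. Its covariance at even distances then does not decay, which is a contradiction.

(c) By (2), $h_e\le qJ+2T$. Together with Lemmas 3 and 4 and inversion symmetry, this gives the strips and their weights. The domain $\Omega$ cannot meet $\Pi$, because their degeneracies along even sizes are 1 and 2. Hence $h_*\ge4J-CT$. ∎

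Thus at low temperature the vertical lines of [7] locate the zeros with an error of exactly order $T$. In the variable $h/T$ used there, the error does not vanish as $T\to0$.

### C. Triangular lattice

**Theorem 4.** *On the triangular lattice, let $T\le J/C$.*

*(a) For large $L$ divisible by 3, each of the three strips*
$$|\operatorname{Re}h+6J|\le CT,\qquad|\operatorname{Re}h|\le CT,\qquad|\operatorname{Re}h-6J|\le CT$$
*contains exactly one third of the zeros of $Z_L$. Every limiting density gives each strip mass $1/3$.*

*(b) Let $U$ be a complex neighborhood of either of the real field intervals $[0,CT]$ and $[6J-CT,6J]$. Then $U$ contains at least $c_UL$ zeros for all large $L$ divisible by 3, where $c_U>0$. In particular, zeros pinch the real axis in both intervals.*

*(c) The set $\Gamma$ joins $-r$ to a positive point $z_*\ge64r/27$.*

*Proof.* (a) By Lemma 4, one third of the zeros lie in the disc surrounded by $\Pi$. By inversion symmetry, another third lie outside the image of $\Pi$. The rest lie between these two annuli. The same reasoning applies to limiting densities, and the bound $h_e\le6J+2T$ gives the outer edges of the strips.

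(b) By symmetry we may work at negative fields. Suppose that a connected neighborhood of $[-6J,-6J+CT]$ contains $o(L)$ zeros along a commensurate sequence. Real fields below $-6J$ belong to $\Omega$, by (M1) and Lemma 2, so they have degeneracy 1. The right endpoint belongs to $\Pi$ and has degeneracy 3. This contradicts Lemma 1.

Now make the same assumption for $[-CT,0]$. Its left endpoint belongs to $\Pi$, so Lemma 1 carries degeneracy 3 to $h=0$. This gives $\kappa_L\to3$ along the sequence, contradicting (E2).

(c) The domain $\Omega$ does not meet $\Pi$, because their degeneracies differ. The positive axis therefore leaves $\Omega$ at a point $z_*\in\Gamma$. Lemma 3 gives $z_*\ge r\sec^6(\pi/6)=64r/27$. ∎

## VI. Summary and Discussion

The limiting Yang-Lee zeros of the square and triangular antiferromagnets do not lie on finitely many circles centered at the origin, at any temperature. The paramagnetic domain is simply connected and is bounded by a connected set of accumulation points. On the square lattice, this set runs from the negative-fugacity edge to the real field axis precisely when $T\le T_c$. At low temperature, the branches observed in [7] correspond to strips of width $O(T)$ with exact weights. The low-field branch of the triangular lattice survives the thermodynamic limit, holds one third of the zeros, and reaches the real axis.

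Our statements about limiting densities cover both open and periodic clusters, while those about connectedness and pinching are proved for tori. Near the real axis we obtain at least of order $L$ zeros. We do not prove the expected order $L^2$, or the nonanalyticity of the real free energy. The equality $h_*=h_c$ would follow from strong mixing at every field above $h_c$. Finally, we do not determine the exact shape of $\Gamma$, or show that the triangular low-field pinch occurs at a strictly nonzero field.
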